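# Polynomial hulls without analytic discs from one quadratic recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izzo proved that every uncountable compact subset of $\mathbb R^n$ embeds in $\mathbb C^{n+4}$ with a polynomial hull that is nontrivial but contains no analytic discs. We give a short, self-contained proof that uses no theorem of several complex variables or of Banach algebra theory. The main step is an explicit recursion defining a set on which every polynomial is a uniform limit of squares. The same set gives hulls with only trivial Gleason parts, one dimension lower than in earlier constructions.

## 1. Introduction

For a compact set $X\subset\mathbb C^N$, write $\|p\|_X=\max_X|p|$. The *polynomial hull* of $X$ is
$$\widehat X=\{z\in\mathbb C^N:\ |p(z)|\le\|p\|_X\text{ for every polynomial }p\}.$$
It is *nontrivial* if $\widehat X\ne X$. We say that a set *contains no analytic discs* if every holomorphic map from the open unit disc $\mathbb D$ into it is constant.

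We prove the main theorem of [8], which is Theorem 1.1 there.

**Theorem 1 (Izzo).** *Let $K$ be an uncountable compact subset of $\mathbb R^n$. There is a set $X\subset\mathbb C^{n+4}$ homeomorphic to $K$ such that $\widehat X$ is nontrivial but contains no analytic discs.*

### Earlier proofs

Stolzenberg [13] found the first nontrivial hull without analytic discs. The difficulty in Theorem 1 is to obtain such a hull from a *totally disconnected* compact set in $\mathbb C^3$. I know of two earlier ways to do this.

1. Izzo [8] introduces $k$-polynomial and $k$-rational hulls. Generalizing constructions of Vitushkin and Henkin, he builds a Cantor set with a large $2$-rational hull. He then thins it by a generalization of the Duval–Levenberg induction [4], using Kallin's lemma and Oka–Weil approximation.

2. Izzo and Levenberg [9] give the shorter argument. They lift a Cantor set in $\mathbb C^2$ with nontrivial hull to the Wermer-type set of Harz, Shcherbina and Tomassini [6], which generalizes [15]. They quote that construction, including three properties that must be extracted from its proof. They also use Słodkowski's theorem on analytic multifunctions and the equality of polynomial and plurisubharmonic hulls. An earlier draft of [9] generalized [15] directly, but needed $\mathbb C^4$.

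The passage from the Cantor set to $K$ is carried out in [8] using results from [10].

### What is new

We keep the lifting plan of [9], but replace all the machinery in item 2 by the recursion
$$g_0=w,\qquad g_k=2^{4^k}\bigl(g_{k-1}^2-q_k\bigr).$$
Here $q_k$ runs through a dense set of small polynomials in *all* the variables, including the new variable $w$. On the set where every $|g_k|\le1$, the polynomial $g_{k-1}$ is an approximate square root of $q_k$. Its rescaled error, $g_k$, is then an approximate square root of $q_{k+1}$.

Thus one extra variable makes the squares dense, and the product rule excludes analytic discs. There are no constants to choose inductively and no branches to follow. Polynomial convexity holds by definition, and hulls are lifted by summing over the roots of a polynomial.

The new ingredient is this construction, stated as Proposition 2. Its density-of-squares conclusion is stronger than the absence of discs. Section 5 uses it to strengthen Theorem 1 and to lower the dimension in examples from [2] and [8]. The separate results of [8] on dense invertible elements are not treated here.

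### Borrowed ideas and prerequisites

Using square roots to destroy analytic structure is Cole's idea [1], brought to polynomial hulls by Wermer [15]. Recursions of the form $P\mapsto P^2-\varepsilon A$, with $A$ affine, are used in $\mathbb C^2$ by Duval and Sibony [5] and by Dujardin [3]. Lemma 3 is Rudin's example [12], which modifies one of Wermer [14]. The embedding in Section 4 comes from [8, 10], and slicing by real coordinates is a classical device. We prove everything we need from these sources.

Besides elementary analysis, one-variable function theory and Newton's identities, the proof of Theorem 1 uses only the Tietze extension theorem and two textbook facts (see [11, §§6–7]):

- Every uncountable compact metric space contains a Cantor set.
- Every totally disconnected compact metric space embeds in the Cantor set.

## 2. The recursion

Let $\Delta$ be the closed unit polydisc in $\mathbb C^N$, where $N\ge1$. Write points of $\mathbb C^N\times\mathbb C$ as $(z,w)$. For $S\subset\mathbb C^{N+1}$ and $Y\subset\mathbb C^N$, put $S[Y]=S\cap(Y\times\mathbb C)$.

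**Proposition 2.** *There is a compact set $W\subset\Delta\times\mathbb C$ such that:*

(a) *every polynomial is a uniform limit on $W$ of squares of polynomials;*

(b) *$W$ contains no analytic discs;*

(c) *for each $z\in\Delta$, the fibre $\{w:(z,w)\in W\}$ is nonempty and totally disconnected;*

(d) *$\widehat{W[Y]}=W[\widehat Y]$ for every nonempty compact $Y\subset\Delta$.*

*Proof.* Consider the countably many polynomials in $(z,w)$ whose coefficients lie in $\mathbb Q+i\mathbb Q$ and have absolute values summing to at most $1/2$. List them as $q_1,q_2,\dots$ so that each occurs infinitely often. By inserting zero polynomials, arrange that $\deg q_k\le k$. Define
$$g_0=w,\qquad g_k=2^{4^k}\bigl(g_{k-1}^2-q_k\bigr)\quad(k\ge1),$$
$$W_k=\{(z,w)\in\Delta\times\mathbb C:\ |g_k(z,w)|\le1\},\qquad W=\bigcap_{k\ge0}W_k .$$
For $k\ge1$ we have $\deg q_k<2^k$. So $g_k$ has degree $2^k$ in $w$, and its leading coefficient is a constant that is at least $2^{4^k}$. Also
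$$|g_{k-1}^2-q_k|\le 2^{-4^k}\quad\text{on }W_k. \tag{1}$$

If $z\in\Delta$ and $|w|>1$, then $|q_k|\le\frac12|w|^{2^k}$, and induction gives $|g_k|\ge|w|^{2^k}>1$. Hence on $W_k$ we have $|w|\le1$, so $|q_k|\le\frac12$, and then $|g_{k-1}|\le1$ by (1). Thus the sets $W_k$ are compact and decreasing.

**(a)** By (1), each polynomial in the list is a uniform limit on $W$ of squares, because it occurs infinitely often. This property passes to scalar multiples and to uniform limits, and hence to all polynomials.

**(b)** Let $\sigma:\mathbb D\to W$ be holomorphic, let $\sigma_i$ be one of its coordinates, and fix $\lambda\in\mathbb D$. By (a), the function $\sigma_i-\sigma_i(\lambda)$ is a uniform limit on $\mathbb D$ of squares $h_j^2$ of holomorphic functions. The $h_j$ are uniformly bounded, so the numbers $h_j'(\lambda)$ are bounded by Cauchy's estimate. Since $h_j(\lambda)\to0$,
$$\sigma_i'(\lambda)=\lim_{j\to\infty}2h_j(\lambda)h_j'(\lambda)=0 .$$
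As $i$ and $\lambda$ were arbitrary, $\sigma$ is constant.

**(c)** The fibre of $W_k$ over $z$ contains the roots of $g_k(z,\cdot)$. So the fibre of $W$ is a decreasing intersection of nonempty compact sets, and is nonempty.

If $(z,w)\in W$ and $k\ge1$, the product of the distances from $w$ to the $2^k$ roots of $g_k(z,\cdot)$ is at most $2^{-4^k}$. Hence the fibre is covered by $2^k$ closed discs of radius $2^{-2^k}$. Since $2^k2^{-2^k}\to0$, its projections to the real and imaginary axes contain no intervals. Its connected subsets are therefore points.

**(d)** A point $(a,b)$ of $\widehat{W[Y]}$ satisfies $a\in\widehat Y\subset\Delta$ and $|g_k(a,b)|\le1$ for all $k$. So it lies in $W[\widehat Y]$.

Conversely, let $(a,b)\in W[\widehat Y]$ and fix $k$. Let $w_1(z),\dots,w_{2^k}(z)$ be the solutions, with multiplicity, of
$$g_k(z,w)=g_k(a,b).$$
For $z\in Y$, the points $(z,w_i(z))$ lie in $W_k[Y]$. Choose a polynomial $r(w)$ with $r(b)=1$ that vanishes at each $w_i(a)$ other than $b$. Given a polynomial $p$ and an integer $m\ge1$, put
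$$T(z)=\sum_{i=1}^{2^k} r\bigl(w_i(z)\bigr)\,p\bigl(z,w_i(z)\bigr)^m .$$
The leading coefficient of $g_k$ in $w$ is constant, so Newton's identities show that $T$ is a polynomial in $z$. The value $T(a)$ is a positive integer multiple of $p(a,b)^m$. Since $a\in\widehat Y$,
$$|p(a,b)|^m\le|T(a)|\le\|T\|_Y\le 2^k\,\|r\|_{\overline{\mathbb D}}\,\|p\|_{W_k[Y]}^m .$$
Taking $m$-th roots and letting $m\to\infty$ gives $|p(a,b)|\le\|p\|_{W_k[Y]}$. The compact sets $W_k[Y]$ decrease to $W[Y]$, so letting $k\to\infty$ gives $|p(a,b)|\le\|p\|_{W[Y]}$. ∎

## 3. The base set

**Lemma 3 (Rudin).** *There is a totally disconnected compact set $Y\subset\mathbb C^2$ with $\widehat Y\neq Y$.*

*Proof.* Let $E\subset\mathbb R^2=\mathbb C$ be the product of two Cantor sets of positive length, and let $\alpha>0$ be its area. Put
$$f(\zeta)=\int_E\frac{dA(\xi)}{\zeta-\xi},\qquad \Phi(\zeta)=\bigl(f(\zeta),\,\zeta f(\zeta)\bigr),\qquad Y=\Phi(E).$$
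The function $f$ is continuous on $\mathbb C$, being the convolution of the locally integrable function $1/\zeta$ with a bounded function of compact support. It is holomorphic off $E$, and $\zeta f(\zeta)\to\alpha$ as $\zeta\to\infty$. So $\Phi$ extends continuously to the Riemann sphere and is holomorphic off $E$, with $\Phi(\infty)=(0,\alpha)$.

The maximum principle, applied to $p\circ\Phi$ for each polynomial $p$, gives $(0,\alpha)\in\widehat Y$. But $(0,\alpha)\notin Y$, because a point of $Y$ whose first coordinate vanishes is the origin.

Suppose that a connected set $S\subset Y$ has more than one point. Then it contains a point $\Phi(\zeta)$ with $\zeta\in E$ and $f(\zeta)\ne0$. There are arbitrarily small open and closed neighbourhoods $U$ of $\zeta$ in $E$ on which $f$ has no zeros. Wherever $f(\xi)\neq0$, the ratio of the coordinates of $\Phi(\xi)$ recovers $\xi$. So $\Phi(U)$ and $\Phi(E\setminus U)$ are disjoint compact sets covering $Y$, and therefore $S\subset\Phi(U)$. Shrinking $U$ gives $S=\{\Phi(\zeta)\}$, a contradiction. ∎

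## 4. Proof of Theorem 1

Rescale the set $Y$ of Lemma 3 so that it lies in the unit bidisc. Apply Proposition 2 with $N=2$, and put
$$Z=W[Y]\subset\mathbb C^3 .$$
A connected subset of $Z$ projects to one point of $Y$, so by (c) it is a point. Thus $Z$ is compact and totally disconnected. By (d), $\widehat Z=W[\widehat Y]$. This set is strictly larger than $Z$ by (c), and contains no analytic discs by (b).

By the two topological facts in Section 1, there are a compact set $J\subset K$ and a homeomorphism $h:J\to Z$. Extend $h$ to a continuous map $K\to\mathbb C^3$. Let $\rho(x)=\operatorname{dist}(x,J)$, and define
$$F(x)=\bigl(h(x),\,\rho(x),\,\rho(x)x\bigr)\in\mathbb C^3\times\mathbb R^{n+1}\subset\mathbb C^{n+4},\qquad X=F(K).$$
The last $n+1$ coordinates vanish simultaneously exactly on $J$, and off $J$ they determine $x$. Hence $F$ is injective, and $X$ is homeomorphic to $K$. Moreover, the slice $X_t=\{u\in\mathbb C^3:(u,t)\in X\}$ equals $Z$ for $t=0$ and has at most one point for $t\ne0$.

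We claim that
$$\widehat X=X\cup\bigl(\widehat Z\times\{0\}\bigr). \tag{2}$$
The inclusion $\supset$ is clear. Let $(u,t)\in\widehat X$, with $u\in\mathbb C^3$ and $t\in\mathbb C^{n+1}$. By Taylor expansion, the inequality defining $\widehat X$ also holds for entire functions. Consider the function
$$\varphi(s)=\exp\Bigl(-\sum_{j=1}^{n+1}(s_j-\operatorname{Re}t_j)^2\Bigr)$$
of the last $n+1$ coordinates. On $X$ we have $0<\varphi\le1$, while $\varphi(t)=\exp\bigl(|\operatorname{Im}t|^2\bigr)$. So $t$ is real and $\varphi(t)=1$.

On $X$, the function $\varphi$ equals $1$ exactly where $s=t$. Therefore every polynomial $p$ in the first three coordinates satisfies
$$|p(u)|\le\lim_{m\to\infty}\|p\,\varphi^m\|_X=\|p\|_{X_t}, \tag{3}$$
where the right side is $0$ if $X_t$ is empty. Taking $p=1$ shows that $X_t$ is nonempty, and then (3) says that $u\in\widehat{X_t}$. A one-point set is its own hull, so (2) follows.

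By (2), the set $\widehat X\setminus X=(\widehat Z\setminus Z)\times\{0\}$ is nonempty. The last $n+1$ coordinates of a holomorphic map $\mathbb D\to\widehat X$ are real, hence constant. By (2), its image is then a point or lies in $\widehat Z\times\{0\}$. In either case the map is constant. ∎

A compact metrizable space of dimension $m$ embeds in $\mathbb R^{2m+1}$ [7, Theorem V.2]. So we also recover Corollary 1.2 of [8], the corresponding embedding in $\mathbb C^{2m+5}$.

## 5. Further consequences

This section is not needed for Theorem 1.

Let $P(X)$ be the uniform closure of the polynomials on $X$. Evaluation at a point of $\widehat X$ extends to a multiplicative functional on $P(X)$. Two points lie in the same *Gleason part* if these functionals are at norm distance less than $2$. A *point derivation* at $x\in\widehat X$ is a linear functional $\psi$ satisfying $\psi(fg)=f(x)\psi(g)+g(x)\psi(f)$. Consider the property

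$(*)$ *Every Gleason part of $P(X)$ is a single point, and $P(X)$ has no nonzero bounded point derivations.*

Cole, Ghosh and Izzo [2] constructed a compact set in $\mathbb C^3$ with nontrivial hull and property $(*)$. Izzo [8, Theorem 7.2] constructed such a Cantor set in $\mathbb C^4$. Their algebras also have dense invertible elements, which we do not claim. To my knowledge, the dimensions in (i) and (ii) below are new.

**Theorem 4.**

(i) *There is a compact set in $\mathbb C^2$ with nontrivial hull and property $(*)$.*

(ii) *There is a Cantor set in $\mathbb C^3$ with nontrivial hull and property $(*)$.*

(iii) *The set $X$ constructed for Theorem 1 has property $(*)$.*

*Proof.* We first show, by Cole's argument [1], that every nonempty compact set $L\subset W$ has property $(*)$. Fix $x\in\widehat L$, and let $f\in P(L)$ vanish at $x$. By Proposition 2(a), there are polynomials $h_j$ with $h_j^2\to f$ uniformly on $L$. They are bounded in $P(L)$, and $h_j(x)\to0$. A bounded point derivation $\psi$ at $x$ therefore satisfies
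$$\psi(f)=\lim_{j\to\infty} 2h_j(x)\psi(h_j)=0.$$
Also $\psi(1)=0$, so $\psi=0$.

For $y\in\widehat L$ different from $x$, put
$$\delta=\sup\{|f(y)|:\ f\in P(L),\ f(x)=0,\ \|f\|_L<1\}\in(0,1].$$
If $f$ is admissible in this supremum, so is $h_j-h_j(x)$ for large $j$, and its modulus at $y$ tends to $|f(y)|^{1/2}$. Hence $\delta\ge\sqrt\delta$, so $\delta=1$. For $0<c<1$, the function $(f-c)/(1-cf)$ lies in the unit ball of $P(L)$ and equals $-c$ at $x$. Since $\delta=1$, its value at $y$ can be made arbitrarily close to $1$. Letting $c\to1$ shows that $x$ and $y$ are at distance $2$.

**(i)** Take $N=1$ and $L=W[\partial\mathbb D]$. By Proposition 2(c) and (d), $\widehat L=W[\overline{\mathbb D}]\ne L$.

**(ii)** We remove isolated points as in [8, Lemma 4.2]. Fix $x\in\widehat Z\setminus Z$. By compactness and Zorn's lemma, there is a minimal compact set $L\subset Z$ with $x\in\widehat L$. It has more than one point, since $x\notin Z$.

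Suppose that $y$ is isolated in $L$, and choose an affine function $\ell$ with $\ell(x)=1$ and $\ell(y)=0$. For every polynomial $p$ and every $m\ge1$,
$$|p(x)|^m\le\|\ell p^m\|_L\le\|\ell\|_L\,\|p\|_{L\setminus\{y\}}^m .$$
Taking $m$-th roots and letting $m\to\infty$ puts $x$ in the hull of $L\setminus\{y\}$, contradicting minimality. So $L$ is compact, perfect and totally disconnected, and hence is a Cantor set. It lies in $W$, so it has property $(*)$.

**(iii)** Suppose two points of $\widehat X$ differ in one of the real coordinates $s_j$. For suitable real $\tau$, the unimodular function $e^{i\tau s_j}$ takes opposite values at them, so they are at distance $2$. Any other pair of distinct points lies in $\widehat Z\times\{0\}$. The limit in (3) shows that their distance for $P(X)$ is at least their distance for $P(Z)$, which is $2$.

Let $\psi$ be a bounded point derivation at $(u,t)\in\widehat X$. The quantity $\psi(e^{i\tau s_j})=i\tau e^{i\tau t_j}\psi(s_j)$ is bounded for $\tau\in\mathbb R$, so $\psi(s_j)=0$ for each $j$. Hence $\psi(p)=\psi(p\varphi^m)$, with $p$ and $\varphi$ as in (3). Letting $m\to\infty$ gives $|\psi(p)|\le\|\psi\|\,\|p\|_{X_t}$. Thus $\psi$ induces a bounded point derivation on $P(X_t)$. This algebra is $P(Z)$ or $\mathbb C$, so the induced derivation is zero. Therefore $\psi$ annihilates all $n+4$ coordinate functions, and $\psi=0$. ∎
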